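\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\uu}{\mathbf u}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\Cf}{\mathrm{Conf}}
\newcommand{\hh}{\mathsf h}
\newcommand{\ee}{\mathsf e}
\newcommand{\ep}{\epsilon}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\hook}{hook}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spe}{sp}

\begin{document}
\title{Cylindric Ribbon Schur Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
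We study Lam's ribbon Schur operators on a cylinder: the operators add $n$-ribbons and their indices are read modulo $N$. We prove that the non-commutative Schur function $s_\lambda(\uu)$ is a sum of some of the monomials of $h_\lambda(\uu)$ whenever the largest hook length of $\lambda$ is less than $N/n$. For large $N$ this gives the theorem of Grojnowski and Haiman on skew $q$-Littlewood Richardson coefficients, and for $n=1$ the non-negativity of the Gromov--Witten invariants of Grassmannians. In degrees below $N/\gcd(n,N)$ we determine all symmetric functions which are non-negative in these operators, and show that the bound $N/n$ is exact for every $\lambda$ with more than one row. The coefficients are realised as Hodge numbers attached to representations of affine Hecke algebras.
\end{abstract}
\maketitle

\section{Introduction}
This paper extends the positivity of non-commutative Schur functions in ribbon Schur operators from the plane to a cylinder, and finds the circumference at which positivity breaks down.

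Lam \cite{Lam} introduced the operators $u_i$, $i\in\Z$, which add an $n$-ribbon to a partition on the $i$-th diagonal. Using the method of Fomin and Greene \cite{FG}, he showed that the matrix entries of the non-commutative Schur functions $s_\lambda(\uu)$ are the skew $q$-Littlewood Richardson coefficients of Lascoux, Leclerc and Thibon \cite{LLT}. He wrote $s_\lambda(\uu)$ as a non-negative sum of monomials when $\lambda$ is a hook, $(a,2)$ or $(2,2,1^a)$. He conjectured that this is always possible, with monomials chosen canonically among those of $h_\lambda(\uu)$. Non-negativity for all $\lambda$ follows from the work of Grojnowski and Haiman \cite{GH}, which extends \cite{LT} and rests on Kazhdan--Lusztig theory. Explicit rules are known for $n=2$ \cite{CL} and $n=3$ \cite{Bla}; see also \cite{BF}. Very recently, tableau formulae were found for Macdonald polynomials \cite{GGQZ,JJL} and for LLT polynomials of vertical strips \cite{JJL}.

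In all of this work the diagonals lie on a line. For $n=1$ one can also read them modulo $N$. Postnikov \cite{Pos} showed that for $\hook(\lambda)<N$, where $\hook(\lambda)=\lambda_1+\lambda'_1-1$, the matrix entries of $s_\lambda(\uu)$ are then the Gromov--Witten invariants of Grassmannians, and so are non-negative; see also \cite{Lam2,McN,Lee}. For $n>1$ the periodic setting contains the circular unicellular LLT polynomials of Alexandersson and Panova \cite{AP}, which are not Schur positive in general. (They are different from the cyclic LLT polynomials of \cite{KO}.) We know of no earlier general result on which of the Schur coefficients are non-negative.

We treat all $n$ and $N$. Our main result, Theorem \ref{thm:main}, states that if
\[
n\cdot\hook(\lambda)<N,
\]
then $s_\lambda(\uu)$ is a sum of some of the monomials of $h_\lambda(\uu)$. This contains both the non-negativity of all skew $q$-Littlewood Richardson coefficients and that of the Gromov--Witten invariants. In degrees below $N/\gcd(n,N)$ we obtain a complete answer. The symmetric functions $f$ with $f(\uu)$ non-negative form the cone spanned by an explicit deformation of the Schur basis (Theorem \ref{thm:cone}), and $s_\lambda$ lies in this cone if and only if $\lambda$ is a single row or $n\cdot\hook(\lambda)<N$ (Theorem \ref{thm:sharp}). Our proof does not say which monomials are to be chosen.

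The proof uses neither \cite{GH} nor quantum cohomology. A monomial in the $u_i$ determines a representation of an affine Hecke algebra at a root of unity, and thus a local system on the space of configurations in $\C^*$. By an argument of Simpson \cite{Sim1,Sim2} this local system carries a variation of Hodge structure. When the points move apart, its Hodge numbers become the spin statistic. When they collide, its Hodge numbers become the coefficients we are looking for. The idea of organising Hodge numbers into a commutative ring by letting points collide is due to Belkale, Fakhruddin and Mukhopadhyay \cite{BFM} and to Godfard \cite{God}, who applied it to KZ equations and conformal blocks.

Section \ref{sec:operators} defines the operators and their algebra, and Section \ref{sec:strips} characterises the sums of horizontal and vertical strips. Section \ref{sec:hodge} collects the Hodge theory that we need. In Section \ref{sec:hecke} we construct a commuting family of non-negative elements, and in Section \ref{sec:homogeneous} we show that it includes the $h_r(\uu)$. The main theorem is proved in Section \ref{sec:schur} and its converse in Section \ref{sec:cone}. Section \ref{sec:final} discusses what remains open.

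\section{Cylindric ribbon Schur operators}
\label{sec:operators}
Our notation for symmetric functions is that of \cite{Mac}, and $\leq$ denotes dominance order. Fix $n\geq1$ and $N>2n$. (For $N\leq 2n$ the condition $n\cdot\hook(\lambda)<N$ forces $|\lambda|\leq1$.) Elements of $\Z/N$ are called \emph{letters}, and cosets of the subgroup generated by $n$ are called \emph{orbits}. Each orbit has
\[
\ell=N/\gcd(n,N)\geq N/n>2
\]
elements. We write $(i,i+n)=\{i+1,\ldots,i+n-1\}\subset\Z/N$ and let $\chi$ be the indicator function of $(0,n)$. Put $t=q^{-2}$ and $\A=\Z[t,t^{-1}]$.

A subset $P\subset\Z/N$ is the periodic edge sequence of a cylindric shape. Adding an $n$-ribbon moves one element of $P$ forward by $n$, and the spin of the ribbon is the number of elements passed. So we define operators on the span of all subsets by
\[
u_i:P\longmapsto\begin{cases}q^{|P\cap(i,i+n)|}\,\bigl((P\setminus\{i\})\cup\{i+n\}\bigr)&\text{if $i\in P$ and $i+n\notin P$,}\\0&\text{otherwise.}\end{cases}
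\]
They satisfy
\begin{align}
\label{eq:nil}u_i^2&=u_iu_{i+n}u_i=u_iu_{i-n}u_i=0,\\
\label{eq:comm}u_ju_i&=t^{\chi(i-j)-\chi(j-i)}\,u_iu_j\qquad\text{for $i-j\neq0,\pm n$.}
\end{align}
For \eqref{eq:comm}, note that applying $u_j$ first raises the spin of $u_i$ by $\chi(i-j)-\chi(j-i)$, while applying $u_i$ first lowers the spin of $u_j$ by the same amount.

Let $\U=\U_{n,N}$ be the $\A$-algebra with generators $u_i$, $i\in\Z/N$, and relations \eqref{eq:nil} and \eqref{eq:comm}. If we set $u_i=0$ for $i\notin\{1,\ldots,N-n\}$, the remaining relations are exactly those of \cite[Proposition 1]{Lam}. Identities which hold in $\U_{n,N}$ for all large $N$ therefore specialise to Lam's algebra.

For a word $w=w_1\cdots w_m$ put
\[
u_w=u_{w_m}\cdots u_{w_1},\qquad\inv(w)=\sum_{a<b}\chi(w_a-w_b).
\]
Two words lie in the same \emph{class} if they are related by exchanges of neighbouring letters $i,j$ with $i-j\neq0,\pm n$. A class is \emph{admissible} if none of its words has a factor $(i,i)$ or $(i,i\pm n,i)$. Any three consecutive letters of such a word are distinct.

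Relation \eqref{eq:comm} says precisely that $u_\beta=t^{-\inv(w)}u_w$ depends only on the class $\beta$ of $w$, and \eqref{eq:nil} says that $u_\beta=0$ if $\beta$ is not admissible. Hence the $u_\beta$ with $\beta$ admissible form an $\A$-basis of $\U$. Writing $\beta\gamma$ for concatenation, we have
\begin{equation}
\label{eq:product}
u_\gamma u_\beta=t^{\inv(\beta,\gamma)}u_{\beta\gamma},\qquad\inv(\beta,\gamma)=\sum_{x,y}\chi(x-y),
\end{equation}
where $x$ and $y$ run over the letters of $\beta$ and of $\gamma$, with multiplicity.

\begin{definition}
An element of $\U$ is \emph{non-negative} if its coefficients in the basis $\{u_\beta\}$ lie in $\nn[t,t^{-1}]$. Equivalently, it is a sum of monomials with coefficients in $\nn[t,t^{-1}]$.
\end{definition}

\section{Horizontal and vertical strips}
\label{sec:strips}
Let $I\subset\Z/N$ contain no orbit. The orderings of $I$ in which $i$ precedes $i+n$, whenever both lie in $I$, form an admissible class $\beta(I)$, which we call \emph{horizontal}. Their reversals form the \emph{vertical} class $\beta'(I)$. For $0\leq r<\ell$ define
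\[
h_r(\uu)=\sum_{|I|=r}u_{\beta(I)},\qquad
\tilde e_r(\uu)=\sum_{|I|=r}t^{\sum_{x,y\in I}\chi(x-y)}\,u_{\beta'(I)}.
\]
These are exchanged by the ring involution $u_i\mapsto u_{-i}$, $t\mapsto t^{-1}$ of $\U$.

If $rn<N$, then some two cyclically consecutive elements of $I$ are more than $n$ apart. So $I$ is represented by integers $i_1<\cdots<i_r<i_1+N-n$, and
\begin{equation}
\label{eq:decreasing}
u_{\beta(I)}=u_{i_r}\cdots u_{i_1}.
\end{equation}
In this range $h_r(\uu)$ is thus a sum of cyclically decreasing monomials, as in \cite{Lam,Pos}.

\begin{lemma}
\label{lem:horizontal}
An admissible class of length $r<\ell$ is horizontal if and only if none of its words has a factor $(i+n,i)$. It is vertical if and only if none of its words has a factor $(i,i+n)$.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat horizontal classes, and necessity is clear. Take a word $w$ in the class. Let $\prec$ be the partial order on positions generated by the pairs $a<b$ with $w_a-w_b\in\{0,\pm n\}$. The words of the class are the linear extensions of $\prec$, and every covering pair is adjacent in one of them. If there is no factor $(i+n,i)$, then each cover increases the letter by $n$. So $a\prec b$ implies $w_b-w_a=jn$ with $1\leq j\leq\ell-2$. In particular $w_b-w_a\neq0,-n$, and the class is horizontal.
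\end{proof}

\begin{prop}
\label{prop:unique}
Let $1\leq r<\ell$. If $F=\sum_{|I|=r}c(I)u_{\beta(I)}$ commutes with $h_1(\uu)$, then $F$ is a multiple of $h_r(\uu)$. The same holds for vertical classes and $\tilde e_r(\uu)$.
\end{prop}
\begin{proof}
The second statement follows from the first by the involution.

Let $|J|=r-1$ and $x,x+n\notin J$. Consider the class of orderings of $J\cup\{x,x+n\}$ in which $x+n$ precedes $x$, and $y$ precedes $y+n$ for every other such pair. By \eqref{eq:product} its coefficients in $h_1(\uu)F$ and $Fh_1(\uu)$ are $t^{d}c(J\cup\{x+n\})$ and $t^{d}c(J\cup\{x\})$, where $d=|J\cap(x,x+n)|$. These are equal, so $c(I)$ depends only on how many elements of $I$ lie in each orbit.

Next let $|I|=r+1$, where $I$ contains no orbit. Put $g(y)=|I\cap(y-n,y)|$. For an orbit $O$ meeting $I$, let $c_O=c(I\setminus\{x\})$ for any $x\in I\cap O$, and let
\[
\delta_O=\sum_{x\in I\cap O}\bigl(t^{g(x)}-t^{g(x+n)}\bigr).
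\]
The coefficient of $u_{\beta(I)}$ in $Fh_1(\uu)-h_1(\uu)F$ is
\[
\sum_{x\in I,\ x-n\notin I}c(I\setminus\{x\})\,t^{g(x)}-\sum_{x\in I,\ x+n\notin I}c(I\setminus\{x\})\,t^{g(x+n)}=\sum_Oc_O\delta_O.
\]
Let $G(y)=|I\cap\{y-n+1,\ldots,y\}|$. Then $G(y)-g(y)$ is the indicator of $y\in I$, and $G(y-1)-g(y)$ is the indicator of $y-n\in I$. Hence $(t-1)\sum_O\delta_O=\sum_y(t^{G(y)}-t^{G(y-1)})=0$. We conclude that
\begin{equation}
\label{eq:delta}
\sum_Oc_O\delta_O=0\qquad\text{and}\qquad\sum_O\delta_O=0.
\end{equation}

Fix an orbit $O_0$, and let $c_0$ be the value of $c$ on the $r$-subsets of $O_0$. We show that $c(J)=c_0$ for every $r$-set $J$, by induction on the size of $J'=J\setminus O_0$. Suppose $J'\neq\emptyset$ and put $k=r+1-|J'|$, so that $1\leq k<\ell$. Choose $x\in J'$ with $x+n\notin J'$, and let $J''$ be obtained from $J'$ by replacing $x$ with $x+n$. For $s\in O_0$, let $I$ be the union of $\{s,s+n,\ldots,s+(k-1)n\}$ with either $J'$ or $J''$. By induction $c_O=c_0$ for $O\neq O_0$, so \eqref{eq:delta} gives
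\[
(c(J)-c_0)\bigl(t^{g(s)}-t^{g(s+kn)}\bigr)=0.
\]
Passing from $J'$ to $J''$ changes $g$ by the function $\psi$ which is $1$ on $(x+n,x+2n)$, is $-1$ on $(x,x+n)$, and is $0$ elsewhere. Since $x\notin O_0$, both intervals meet $O_0$. So the points of $O_0$ where $\psi=1$ form a non-empty proper arc of $O_0$, and no non-zero translation preserves such an arc. We may therefore choose $s$ with $\psi(s)\neq\psi(s+kn)$. Then $g(s)\neq g(s+kn)$ for one of the two choices of $I$, and $c(J)=c_0$.
\end{proof}

\section{Variations of Hodge structure}
\label{sec:hodge}
Varieties are smooth, connected and quasi-projective over $\C$. Monodromy means analytic continuation of flat sections. The \emph{local monodromies} of a local system on $Z$ are the monodromies around the punctures of its pull-backs to algebraic curves. The local system is \emph{quasi-unipotent} if all their eigenvalues are roots of unity.

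By a \emph{variation} we mean a polarisable complex variation of Hodge structure on a quasi-unipotent local system. Thus the flat bundle has a smooth decomposition $V=\bigoplus_pV^p$, and the connection maps $V^p$ into $\mathcal A^{1,0}(V^{p-1})\oplus\mathcal A^1(V^p)\oplus\mathcal A^{0,1}(V^{p+1})$. The decomposition is orthogonal for a flat Hermitian form which is definite of sign $(-1)^p$ on $V^p$. We record only the degree $p$, not the weight, and put $F^p=\bigoplus_{j\geq p}V^j$. We use three known results.

\smallskip
\noindent(H1) (Deligne \cite[1.11--1.13]{Del}.) Every variation on a variety is a direct sum of variations with irreducible local systems. An irreducible local system carries at most one variation, up to a shift of the degrees.

\smallskip
\noindent(H2) (Schmid \cite[4.12, 6.16]{Sch}, Cattani and Kaplan \cite[3.3]{CK}.) Let $V$ be a variation near $Z\times\{0\}\subset Z\times\C^k$, defined off the hyperplanes $\ep_j=0$, with unipotent monodromies $\exp\eta_j$ around them. Then the $F^p$ extend to subbundles of the canonical extension of $V$. Let $W$ be the monodromy weight filtration of $\eta_1+\cdots+\eta_k$. At each point of $Z\times\{0\}$, the pair $(F,W)$ is a mixed Hodge structure and the $\eta_j$ are morphisms of type $(-1,-1)$. The graded pieces of $W$ are polarisable variations of Hodge structure on $Z$. If $k=2$, then on each graded piece of the weight filtration of $\eta_1$, the filtration $W$ induces the weight filtration of $\eta_2$, up to a shift.

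\smallskip
\noindent(H3) (Mochizuki \cite[Chapter 25]{Moc}, Simpson \cite[p.~720]{Sim1}.) A flat bundle on a variety is semisimple if and only if it has a tame, pure imaginary, pluri-harmonic metric. Such a metric is an orthogonal sum of metrics on irreducible flat summands, on each of which it is unique up to a scalar. On a curve, the residue of the Higgs field at a puncture is nilpotent if and only if the monodromy eigenvalues have modulus one. In that case the conjugacy class of the monodromy is determined by the parabolic weights of the Higgs bundle and the Jordan type of the residue on the parabolic graded pieces.

\smallskip
The integral structure assumed in \cite{Sch} serves only to make the monodromy quasi-unipotent; see \cite{CKS} for real variations. The complex case of (H2) follows by considering $V\oplus\overline V$.

The next lemma is Simpson's argument for rigid local systems; compare \cite[\S4]{Sim2} and \cite[Theorem 8.1]{CS}.

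\begin{lemma}
\label{lem:rigid}
Let $L$ be irreducible and quasi-unipotent. Suppose that only finitely many irreducible local systems have all their local monodromies conjugate to those of $L$. Then $L$ carries a variation.
\end{lemma}
\begin{proof}
Use the metric of (H3) to write the connection as $\nabla^u+\theta+\theta^*$, with $\nabla^u$ unitary and $\theta$ the Higgs field. The residues of $\theta$ are nilpotent. For $|c|=1$ the connection $\nabla_c=\nabla^u+c\theta+\bar c\theta^*$ is flat, and the same metric is tame, pure imaginary and pluri-harmonic for it. By (H3), its local monodromies are conjugate to those of $L$. It is irreducible, because an orthogonal flat decomposition would be preserved by $\nabla^u$, $\theta$ and $\theta^*$.

Hence $\nabla_c\cong\nabla_{c'}$ for some $c,c'$ such that $\zeta=c'/c$ has infinite order. By uniqueness of the metric we may take the isomorphism $g$ to be unitary. Then $g$ is $\nabla^u$-parallel and $g\theta g^{-1}=\zeta\theta$. By irreducibility the eigenvalues of $g$ all have the form $\alpha\zeta^{-p}$ for one $\alpha$. The eigenbundles are the required $V^p$.
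\end{proof}

Let $K(Z)$ be the Grothendieck group of variations on $Z$, with $t$ raising degrees by one. By (H1) it is a free $\A$-module on the irreducible variations, one being chosen for each underlying local system. \emph{The class of any variation has coefficients in $\nn[t,t^{-1}]$.} This is the source of all positivity below.

An irreducible local system on a product is an external tensor product. If it carries a variation then so do its factors, as one sees by restricting to slices. Hence $K(Z\times Z')=K(Z)\otimes_\A K(Z')$. Restriction to a point gives a map $K(Z)\to\A$ which does not depend on the point.

Let $U\subset Z\times\C$ be a Zariski open neighbourhood of $Z\times\{0\}$, and let $V$ be a variation on $U\setminus\{\ep=0\}$. Substitute a power of $\ep$ for $\ep$ to make the monodromy unipotent, and define the \emph{specialisation}
\[
\spe_\ep[V]=[\gr^W]\in K(Z)
\]
by (H2). Its underlying local system is the semisimplification of the restriction of $V$ to $\{(z,\ep(z))\}$, for a sufficiently small positive function $\ep(z)$. This is again quasi-unipotent. Indeed, for $j$ large, its local monodromy along a curve $\gamma(s)$ has the same eigenvalues as that of $V$ along $(\gamma(s),s^j)$.

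The following properties are immediate from the definition.
\begin{enumerate}
\item[(S1)] Specialisation commutes with pull-back in $Z$, and is unchanged if $U$ is shrunk or $\ep$ is replaced by a power of itself.
\item[(S2)] Suppose that $V=V'\boxtimes V''$ and only $V''$ depends on $\ep$. Then $\spe_\ep[V]=[V']\otimes\spe_\ep[V'']$. If $Z$ is a point, $\spe_\ep[V]$ is the class of any fibre of $V$.
\end{enumerate}

\begin{lemma}
\label{lem:order}
Let $U$ be a Zariski open neighbourhood of $Z\times\{0\}$ in $Z\times\C^k$, and let $V$ be a variation on $U\setminus\{\ep_1\cdots\ep_k=0\}$. Then $\spe_{\ep_k}\cdots\spe_{\ep_1}[V]$ does not depend on the order of the variables.
\end{lemma}
\begin{proof}
It is enough to treat $k=2$, and by (S1) we may assume that both monodromies are unipotent. Restrict the canonical extension to $\ep_1=0$, and let $W'$ be the weight filtration of $\eta_1$.

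Every fibre, whether or not $\ep_2=0$, is a mixed Hodge structure on which $\eta_1$ has type $(-1,-1)$. Deligne's splitting gives a grading of the fibre which splits $F$ and for which $\eta_1$ has degree $-1$. So the fibre, with $F$ and $\eta_1$, is determined up to isomorphism by the ranks of the maps $\eta_1^j:\gr_F^p\to\gr_F^{p-j}$. These ranks are lower semicontinuous, and their sum over $p$ is the constant rank of $\eta_1^j$. They are therefore constant, and so is the rank of $F^p\cap W'_j$. It follows that the limit at $\ep_2=0$ of the Hodge filtration of $\gr^{W'}$ is the filtration induced by $F$.

The last statement of (H2) now gives $\spe_{\ep_2}\spe_{\ep_1}[V]=[\gr^W\gr^{W'}]$. As $\eta_1$ is a morphism, $W'$ is a filtration by mixed Hodge substructures, so this class equals $[\gr^W]$. The latter is symmetric in the two variables.
\end{proof}

\section{Hecke algebras and a commuting family in $\U$}
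\label{sec:hecke}
Let $\Cf_m$ and $\Cf_m^*$ be the varieties of $m$-element subsets of $\C$ and of $\C^*$. Take as base point an increasing sequence of positive real numbers. The group $\pi_1(\Cf_m)$ is generated by the anticlockwise half twists $T_1,\ldots,T_{m-1}$. The group $\pi_1(\Cf_m^*)$ has further commuting generators $X_1,\ldots,X_m$, where $X_j$ moves the $j$-th point anticlockwise around a circle centred at $0$. We have $X_{j+1}=T_jX_jT_j$.

Put $\xi=e^{2\pi\sqrt{-1}/N}$ and $v=e^{\pi\sqrt{-1}\,n/N}$. Imposing $(T_j-v)(T_j+v^{-1})=0$ on the two group algebras gives the Hecke algebra $H_m$ and the affine Hecke algebra $\widehat H_m$. We regard their finite dimensional modules as local systems.

For an admissible class $\beta$ of length $m$, let $M_\beta$ have basis $\{\ket w\mid w\in\beta\}$, and set
\begin{equation}
\label{eq:seminormal}
\begin{gathered}
X_j\ket w=\xi^{w_j}\ket w,\qquad T_j\ket w=a\ket w+(v^{-1}+a)\ket{s_jw},\\
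\text{where}\quad a=\frac{v-v^{-1}}{1-\xi^{w_j-w_{j+1}}}.
\end{gathered}
\end{equation}
Here $s_j$ exchanges $w_j$ and $w_{j+1}$, and $\ket{s_jw}=0$ if $s_jw\notin\beta$. We have $a=v$ exactly when $w_{j+1}=w_j+n$, and $a=-v^{-1}$ exactly when $w_{j+1}=w_j-n$.

This is Ram's seminormal form \cite{Ram}, and it defines an $\widehat H_m$-module at our root of unity as well. Only the braid relation needs comment. It involves three distinct letters, and if all six orderings are retained it is an identity of rational functions. Filter that six dimensional module by the number of $i$ for which $i+n$ precedes $i$. The associated graded module is given by \eqref{eq:seminormal}.

The module $M_\beta$ is irreducible, since its weights are distinct and $v^{-1}+a\neq0$ whenever $s_jw\in\beta$. Its restriction to $\widehat H_a\otimes\widehat H_b$ is the direct sum of the $M_{\beta_1}\boxtimes M_{\beta_2}$ over the factorisations $\beta=\beta_1\beta_2$ into classes of lengths $a$ and $b$.

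\begin{lemma}
Every $M_\beta$ and every irreducible $H_m$-module carries a variation.
\end{lemma}
\begin{proof}
Near a puncture of a curve, after a finite base change, the $m$ points are given by Laurent series. So a power of any local monodromy is a product of powers of Dehn twists about disjoint curves. These twists commute, and each is conjugate to some $X_1\cdots X_j$ or to a full twist $(T_1\cdots T_{j-1})^j$. The eigenvalues of a full twist on an $H_j$-module are powers of $v$. Hence our local systems are quasi-unipotent.

The elements $T_1$ and $X_1\cdots X_j$ are themselves local monodromies. Thus a local system with the same local monodromies as one of ours satisfies the quadratic relation, and in the affine case the eigenvalues of its $X_j$ are powers of $\xi$. There are finitely many irreducible $H_m$-modules. There are also finitely many irreducible $\widehat H_m$-modules with such eigenvalues, since each is a quotient of an $m!$-dimensional module induced from one of its weights. Now apply Lemma \ref{lem:rigid}.
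\end{proof}

We first move points apart. Define $\Delta_{a,b}:K(\Cf^*_{a+b})\to K(\Cf_a^*)\otimes K(\Cf_b^*)$ by pulling back along $(A,B,\ep)\mapsto\ep A\cup B$ and specialising.

The pull-back of an irreducible variation $V$ under the scaling map $\C^*\times\Cf_m^*\to\Cf_m^*$ is $L\boxtimes V$, where $L$ has rank one, degree zero and finite order. By (S1), multiplying a whole configuration by a monomial in the $\ep_j$ therefore has no effect once all the $\ep_j$ are specialised. In particular $\Delta_{a,b}$ can also be computed from $A\cup\ep^{-1}B$. So $(\Delta\otimes1)\Delta$ and $(1\otimes\Delta)\Delta$ are iterated specialisations along
\[
\ep_1\ep_2A\cup\ep_2B\cup C\qquad\text{and}\qquad A\cup\ep_1^{-1}B\cup(\ep_1\ep_2)^{-1}C.
\]
These configurations differ by a scaling, and Lemma \ref{lem:order} shows that $\Delta$ is coassociative.

For a letter $x$, let $[x]\in K(\C^*)$ be the class of $M_x$ placed in degree zero. The following computation is classical; see \cite{Fed} for hypergeometric equations of any rank.

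\begin{lemma}
\label{lem:ranktwo}
Let $x-y\neq0,\pm n$ and $\beta=\{xy,yx\}$. Up to a power of $t$,
\[
\Delta_{1,1}[M_\beta]=t^{\chi(x-y)}[x]\otimes[y]+t^{\chi(y-x)}[y]\otimes[x].
\]
\end{lemma}
\begin{proof}
We may assume that $x-y=d$ with $0<d\leq N/2$. The vectors $\ket{xy}$ and $\ket{yx}$ have distinct $X_1$-eigenvalues, so they are orthogonal for the polarisation. By invariance under $T_1$, their norms have the same sign if and only if $|a|<1$, where $|a|=\sin(\pi n/N)/\sin(\pi d/N)$. An irreducible variation of rank two has either one degree or two consecutive degrees. If $d>n$ there is thus only one degree, and we are done.

Suppose $d<n$, and restrict to the curve $z\mapsto\{z,1\}$, where $z\neq0,1,\infty$. The restriction is irreducible, and its three local monodromies have finite order. The Hodge line of higher degree defines a non-constant multivalued holomorphic map $\phi$ to the disc of lines on which the polarisation has the appropriate sign. At each puncture $\phi$ extends holomorphically after a finite base change, and its value is an eigenline of the local monodromy. Let $\theta_0,\theta_1,\theta_\infty>0$ be its rational orders at the punctures.

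The pull-back of the hyperbolic metric has cone angles $2\pi\theta_0$, $2\pi\theta_1$, $2\pi\theta_\infty$ at the punctures, and angle at least $2\pi$ elsewhere. The Gauss--Bonnet formula gives $\theta_0+\theta_1+\theta_\infty<1$. Since $\{z^{-1},1\}$ is a scalar multiple of $\{z,1\}$, we have $\theta_0=\theta_\infty$. Hence $0<\theta_0<1/2$.

Near $z=0$ the Hodge line is spanned by $\ket w+\phi(z)\ket{s_1w}$, where $\ket w$ spans the limit line and $\phi(z)$ is $z^{\theta_0}$ times a unit. This line is single valued, so $e^{2\pi\sqrt{-1}\,\theta_0}=\xi^{w_1-w_2}$. The bound on $\theta_0$ forces $w=xy$. Thus $[x]\otimes[y]$ has the higher degree.
\end{proof}

\begin{prop}
\label{prop:apart}
The variations on the $M_\beta$ can be chosen so that
\[
\Delta_{a,b}[M_\beta]=\sum_{\beta=\beta_1\beta_2}t^{\inv(\beta_1,\beta_2)}[M_{\beta_1}]\otimes[M_{\beta_2}],
\]
where $\beta_1$ and $\beta_2$ have lengths $a$ and $b$.
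\end{prop}
\begin{proof}
For any choice of variation, the fully iterated coproduct of $[M_\beta]$ has the form $\sum_{w\in\beta}t^{p(w)}[w_1]\otimes\cdots\otimes[w_m]$. If $w,s_jw\in\beta$, we may separate the $j$-th and $(j+1)$-st points last. Lemma \ref{lem:ranktwo} then gives $p(w)-p(s_jw)=\inv(w)-\inv(s_jw)$. So we can shift the degrees of $M_\beta$ to make $p=\inv$.

Do this for every class. The coefficient of $[M_{\beta_1}]\otimes[M_{\beta_2}]$ is some power of $t$, and iterating the coproduct on both factors identifies the exponent as $\inv(\beta_1,\beta_2)$.
\end{proof}

We fix these variations, and now let points collide. Let $\alpha=(\alpha_1,\ldots,\alpha_k)$ be a composition of $m$, and let $V$ be a variation on $\Cf_m$ (respectively $\Cf_m^*$). Let $\mathcal P$ be the variety of tuples $(z_i,c_i)_{i=1}^k$, where $c_i\neq0$ and the $z_i$ are distinct points of $\C$ (respectively $\C^*$). Pull $V$ back along
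\[
\bigcup_{i=1}^k(z_i+c_i\ep_iA_i),\qquad A_i\in\Cf_{\alpha_i},
\]
specialise all the $\ep_i$, and restrict to a point of $\mathcal P$. The result
\[
\rho_\alpha[V]\in K(\Cf_{\alpha_1})\otimes\cdots\otimes K(\Cf_{\alpha_k})
\]
does not depend on the point. In particular, permuting $\alpha$ only permutes the tensor factors. On underlying modules, $\rho_\alpha$ is restriction to $H_\alpha=H_{\alpha_1}\otimes\cdots\otimes H_{\alpha_k}$ followed by semisimplification.

\begin{lemma}
\label{lem:collide}
On $K(\Cf^*_{a+b})$ we have
\[
(\rho_a\otimes\rho_b)\Delta_{a,b}=\rho_{a,b}=\rho_{a,b}\,\rho_{a+b},
\]
and on $K(\Cf_{a+b+c})$ we have
\[
(\rho_{a,b}\otimes1)\rho_{a+b,c}=\rho_{a,b,c}=(1\otimes\rho_{b,c})\rho_{a,b+c}.
\]
\end{lemma}
\begin{proof}
By (S1) and (S2), the four composites are iterated specialisations along
\begin{gather*}
\ep(1+\ep_1A)\cup(1+\ep_2B),\qquad 1+\ep\bigl(\ep_1A\cup(1+\ep_2B)\bigr),\\
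\ep\bigl(\ep_1A\cup(1+\ep_2B)\bigr)\cup(1+\ep_3C),\qquad\ep_1A\cup\bigl(1+\ep(\ep_2B\cup(1+\ep_3C))\bigr).
\end{gather*}
Each map is defined, off the coordinate hyperplanes, on a Zariski neighbourhood of the locus where $\ep$ and all $\ep_i$ vanish. By Lemma \ref{lem:order} we may specialise $\ep$ last. Before that last step we have the class which defines $\rho_{a,b}$ or $\rho_{a,b,c}$, pulled back to a curve in $\mathcal P$ with parameter $\ep$. By (S2), specialising $\ep$ has the same effect as restricting to a point of this curve.
\end{proof}

Choose a variation on each irreducible $H_m$-module $D$, and let $K_m\subset K(\Cf_m)$ be the $\A$-span of their classes. Put
\[
R=\A\oplus\bigoplus_{m\geq1}R_m,\qquad R_m=\mathrm{Hom}_\A(K_m,\A),
\]
and let $\{S_D\}$ be the basis of $R_m$ dual to $\{[D]\}$. For $S\in R_a$ and $S'\in R_b$ define
\[
SS'=(S\otimes S')\circ\rho_{a,b},\qquad S(\uu)=\sum_\beta S\bigl(\rho_a[M_\beta]\bigr)\,u_\beta\in\U,
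\]
where $\beta$ runs over the admissible classes of length $a$.

\begin{thm}
\label{thm:ring}
The algebra $R$ is commutative and associative, and $S\mapsto S(\uu)$ is a homomorphism from $R$ to $\U$. Every $S_D(\uu)$ is non-negative.
\end{thm}
\begin{proof}
Commutativity is the symmetry of $\rho_{a,b}$, and associativity is the second part of Lemma \ref{lem:collide}. By \eqref{eq:product} and Proposition \ref{prop:apart}, the coefficient of $u_\beta$ in $S'(\uu)S(\uu)$ is $(S\otimes S')(\rho_a\otimes\rho_b)\Delta_{a,b}[M_\beta]$. By the first part of Lemma \ref{lem:collide} this equals $(SS')(\rho_{a+b}[M_\beta])$. Finally, $\rho_m[M_\beta]$ is the class of a variation, so the coefficient of $[D]$ in it lies in $\nn[t,t^{-1}]$.
\end{proof}

\section{Non-commutative homogeneous symmetric functions}
\label{sec:homogeneous}
Let $\nu$ be a partition of $m<\ell$, and give a cell $x$ of content $c(x)$ the letter $nc(x)$. Two contents differ by at most $\ell-2$. So two letters differ by $0$ or $\pm n$ only if the contents differ by $0$ or $\pm1$. Consequently the words obtained by listing the cells in the order of a standard tableau form an admissible class $\beta_\nu$. Its factorisations correspond to chains of partitions inside $\nu$. A factor is horizontal or vertical exactly when it comes from a horizontal or vertical strip.

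Since $X_1=1$ on $M_{\beta_\nu}$, the restrictions $D_\nu$ of these modules to $H_m$ are irreducible and pairwise non-isomorphic. The squares of their dimensions add up to $m!$. Thus $H_m$ is semisimple and has no other irreducible modules. Every $T_j$ acts by $v$ on $D_{(m)}$ and by $-v^{-1}$ on $D_{(1^m)}$. We choose the variations so that $[D_\nu]=\rho_m[M_{\beta_\nu}]$, and write $S_\nu=S_{D_\nu}$. Then for $m<\ell$,
\begin{equation}
\label{eq:test}
\text{the coefficient of $S_\nu$ in $S\in R_m$ is that of $u_{\beta_\nu}$ in $S(\uu)$.}
\end{equation}

\begin{thm}
\label{thm:h}
For $1\leq r<\ell$ there are elements $\hh_r\in t^{\Z}S_{(r)}$ and $\ee_r\in t^{\Z}S_{(1^r)}$ with $\hh_r(\uu)=h_r(\uu)$ and $\ee_r(\uu)=\tilde e_r(\uu)$. In particular the $h_r(\uu)$ commute.
\end{thm}
\begin{proof}
For $r=1$ we have $S_{(1)}(\uu)=h_1(\uu)=\tilde e_1(\uu)$. Suppose that $u_\beta$ occurs in $S_{(r)}(\uu)$. Then $M_\beta$ contains a non-zero vector on which all $T_j$ act by $v$. If $w,s_jw\in\beta$, then $T_j$ acts on the span of $\ket w$ and $\ket{s_jw}$ with non-zero off-diagonal entries. So the coordinates of our vector at $w$ and $s_jw$ vanish together, and hence none of its coordinates vanishes.

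If some $w\in\beta$ had a factor $(i+n,i)$ in positions $j,j+1$, then $T_j$ would multiply the coordinate at $w$ by $-v^{-1}\neq v$. Thus $\beta$ is horizontal by Lemma \ref{lem:horizontal}. By Theorem \ref{thm:ring} and Proposition \ref{prop:unique}, $S_{(r)}(\uu)$ is a multiple of $h_r(\uu)$, and by \eqref{eq:test} the factor is a power of $t$. The argument for $S_{(1^r)}$ is the same, with $v$ and $-v^{-1}$ exchanged.
\end{proof}

\begin{definition}
For a symmetric function $f\in\A[h_1,\ldots,h_{\ell-1}]$, let $f(\uu)$ be its image under $h_r\mapsto h_r(\uu)$. In particular, for $\hook(\lambda)<\ell$ the \emph{non-commutative Schur function} is
\[
s_\lambda(\uu)=\det\bigl(h_{\lambda_i-i+j}(\uu)\bigr).
\]
\end{definition}

The usual relation between the $h_r$ and the $e_r$ is deformed once $r$ ribbons can reach around the cylinder. Put $\tau(r)=\lfloor rn/N\rfloor$ and $\hh_0=\ee_0=1$.

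\begin{lemma}
\label{lem:he}
For $1\leq r<\ell$ we have
\[
\sum_{a=0}^r(-1)^at^{a\tau(r)}\,\hh_a\ee_{r-a}=0.
\]
\end{lemma}
\begin{proof}
We use \eqref{eq:test}. The element $u_{\beta_\nu}$ occurs in $\tilde e_{r-a}(\uu)h_a(\uu)$ only if $\nu$ is a hook with $\nu_1\in\{a,a+1\}$. Its coefficient is then $t$ to the power
\[
\sum_{x\in\nu}\ \sum_{y\in\nu/(a)}\chi\bigl(nc(x)-nc(y)\bigr).
\]
When $a$ is lowered from $\nu_1$ to $\nu_1-1$, the last cell of the first row joins $\nu/(a)$, and the exponent grows by
\[
\sum_{d=1}^{r-1}\chi(-dn)=\sum_{d=2}^r\chi(dn)=\tau(r).
\]
Here we used $\chi(j)=\chi(n-j)$, and $\chi(dn)=\tau(d)-\tau(d-1)$ for $0<d<\ell$. So the two terms cancel.
\end{proof}

\section{Non-commutative Schur functions on the cylinder}
\label{sec:schur}
We can now prove the main theorem. The last step imitates the classical construction of a Specht module as the common constituent of two induced modules. It does not require $H_{|\lambda|}$ to be semisimple.

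\begin{thm}
\label{thm:main}
Suppose that $n\cdot\hook(\lambda)<N$. Then $s_\lambda(\uu)$ and $h_\lambda(\uu)-s_\lambda(\uu)$ are non-negative. Consequently $s_\lambda(\uu)$ is the sum of some of the monomials obtained by multiplying out $\cdots h_{\lambda_2}(\uu)h_{\lambda_1}(\uu)$ using \eqref{eq:decreasing}.
\end{thm}
\begin{proof}
Let $k=\hook(\lambda)$ and $m=|\lambda|$. Then $k<\ell$, and $\tau(r)=0$ for $r\leq k$. By Lemma \ref{lem:he}, the homomorphism $\Z[h_1,\ldots,h_k]\to R$ given by $h_r\mapsto\hh_r$ sends $e_r$ to $\ee_r$ for $r\leq k$. The two Jacobi--Trudi formulae for $s_\lambda$ involve only indices at most $k$. So the image $S$ of $s_\lambda$ has two expansions
\begin{equation}
\label{eq:two}
S=\hh_\lambda+\sum_{\mu>\lambda}a_\mu\hh_\mu=\ee_{\lambda'}+\sum_{\nu>\lambda'}b_\nu\ee_\nu,
\end{equation}
with integer coefficients and all parts at most $k$.

Suppose that a basis element $S_D$ occurs in both $\hh_\mu$ and $\ee_\nu$. We claim that $\mu\leq\nu'$. By the definition of the product in $R$, the restriction of $D$ to $H_\mu$ has a composition factor on which the generators act by $v$. Likewise its restriction to $H_\nu$ has one on which they act by $-v^{-1}$. Put
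\[
x_\mu=\sum_{\pi\in\mathfrak S_\mu}v^{l(\pi)}T_\pi,\qquad y_\nu=\sum_{\pi\in\mathfrak S_\nu}(-v)^{-l(\pi)}T_\pi.
\]
Since $v^2$ has order $\ell>k$, these elements act by non-zero scalars on those factors. Thus $x_\mu D\neq0$ and $y_\nu D\neq0$. As $D$ is irreducible, $y_\nu H_mx_\mu D=y_\nu D\neq0$. But $y_\nu H_mx_\mu=0$ unless $\mu\leq\nu'$ \cite[Lemma 4.1]{DJ}, which proves the claim.

Now let $S_D$ occur in $S$. By the second expansion in \eqref{eq:two}, it occurs in some $\ee_\nu$ with $\nu'\leq\lambda$. By the claim it occurs in no $\hh_\mu$ with $\mu>\lambda$. By the first expansion, its coefficient in $S$ therefore equals its coefficient in $\hh_\lambda$.

So $S$ is obtained from the expansion of $\hh_\lambda$ in the basis $\{S_D\}$ by deleting terms. That expansion has coefficients in $\nn[t,t^{-1}]$, because $\rho_{a,b}$ takes variations to variations. Theorem \ref{thm:ring} now shows that $s_\lambda(\uu)$ and $h_\lambda(\uu)-s_\lambda(\uu)$ are non-negative. The last assertion follows because each non-zero monomial has the form $t^ju_\beta$, and these elements are linearly independent over $\Z$.
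\end{proof}

Let $\langle\cdot,\cdot\rangle$ be the inner product for which the subsets of $\Z/N$ are orthonormal. For $n\lambda_1<N$, the entry $\langle h_\lambda(\uu)P,Q\rangle$ counts by spin the cylindric ribbon tableaux of weight $\lambda$ with boundaries $P$ and $Q$.

\begin{corollary}
\label{cor:qLR}
If $n\cdot\hook(\lambda)<N$, then the cylindric $q$-Littlewood Richardson coefficient $\langle s_\lambda(\uu)P,Q\rangle$ lies in $\nn[q]$ for all $P$ and $Q$. It is coefficientwise at most $\langle h_\lambda(\uu)P,Q\rangle$.
\end{corollary}

Taking $N$ large, as in Section \ref{sec:operators}, we recover the non-negativity of all skew $q$-Littlewood Richardson coefficients \cite{GH}. For $n=1$, the numbers in Corollary \ref{cor:qLR} are the Gromov--Witten invariants of $\mathrm{Gr}(|P|,N)$, by \cite{Pos}.

\section{The cone of non-negative symmetric functions}
\label{sec:cone}
In this section we work in a degree $m<\ell$. For a semistandard tableau $T$, let $\inv(T)$ be the number of ordered pairs of cells $(x,y)$ such that $T(x)<T(y)$ and $nc(x)-nc(y)\in(0,n)$ modulo $N$. Define symmetric functions $\mathcal S_\nu$ over $\A$, for $\nu\vdash m$, by
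\begin{equation}
\label{eq:kostka}
h_\mu=\sum_Tt^{\inv(T)}\,\mathcal S_{\mathrm{shape}(T)},
\end{equation}
where $T$ runs over the semistandard tableaux of weight $\mu$. This system is triangular with powers of $t$ on the diagonal. So the $\mathcal S_\nu$ form a basis in degree $m$, and $\mathcal S_\nu=s_\nu$ at $t=1$.

\begin{thm}
\label{thm:cone}
Let $f$ be a homogeneous symmetric function over $\A$ of degree $m<\ell$. Then $f(\uu)$ is non-negative if and only if $f$ is a combination of the $\mathcal S_\nu$ with coefficients in $\nn[t,t^{-1}]$.
\end{thm}
\begin{proof}
By \eqref{eq:product} and \eqref{eq:test}, the elements $\hh_\mu$ and $S_\nu$ of $R_m$ satisfy \eqref{eq:kostka}. So $h_\mu\mapsto\hh_\mu$ is an isomorphism in degree $m$ which takes $\mathcal S_\nu$ to $S_\nu$. Sufficiency now follows from Theorem \ref{thm:ring}, and necessity from \eqref{eq:test}.
\end{proof}

\begin{thm}
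\label{thm:sharp}
Let $0<|\lambda|<\ell$. Then $s_\lambda(\uu)$ is non-negative if and only if $\lambda$ has one row or $n\cdot\hook(\lambda)<N$.
\end{thm}
For a fixed $\lambda$, the hypothesis holds for all but finitely many values of the ratio $N/n$. So the bound in Theorem \ref{thm:main} is exact for each $\lambda$ with more than one row.

\begin{proof}
Sufficiency follows from the definition of $h_r(\uu)$ and Theorem \ref{thm:main}. For necessity, we identify $R$ with the symmetric functions in degrees below $\ell$, as in the previous proof, and work to first order at $t=1$.

By Lemma \ref{lem:he}, $\ee_r=e_r$ at $t=1$. Let $\dot e_r$ be the derivative of $\ee_r$ at $t=1$. Differentiating the same lemma gives
\[
\sum_a(-1)^ah_a\dot e_{r-a}=-\tau(r)\sum_a(-1)^aa\,h_ae_{r-a}=(-1)^{r-1}\tau(r)p_r.
\]
Hence $\dot e_r=\sum_b(-1)^{b-1}\tau(b)p_be_{r-b}=\partial e_r$, where $\partial$ is the derivation
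\[
\partial=\sum_{b\geq1}\tau(b)\,p_b\,p_b^\perp.
\]
Put $\tilde s_\lambda=\det(\ee_{\lambda'_i-i+j})$. Then $\tilde s_\lambda\equiv s_\lambda+(t-1)\partial s_\lambda$ modulo $(t-1)^2$. Also $\tilde s_\lambda$ is a combination of the $\ee_\mu$ with $\mu\geq\lambda'$. Since each $\tilde e_r(\uu)$ adds a vertical strip, \eqref{eq:test} shows that $\tilde s_\lambda$ involves only $\mathcal S_\nu$ with $\nu\leq\lambda$.

Suppose that $s_\lambda(\uu)$ is non-negative. By Theorem \ref{thm:cone}, and by setting $t=1$, we see that $s_\lambda$ is a power of $t$ times $\mathcal S_\lambda$. So $(\tilde s_\lambda-s_\lambda)/(t-1)$ involves only $\mathcal S_\nu$ with $\nu\leq\lambda$. Therefore
\begin{equation}
\label{eq:vanish}
\langle\partial s_\lambda,s_\nu\rangle=0\qquad\text{for all $\nu>\lambda$,}
\end{equation}
in the Hall inner product.

Assume that $\lambda$ has more than one row. Let $1\leq j\leq\lambda_2$ and $i=\lambda'_j\geq2$. Let $a_j$ and $b_j$ be the hook lengths of the top and bottom cells of column $j$. Form $\nu>\lambda$ by moving the last $b_j$ cells of row $i$ to the first row. The sets $\{\lambda_r-r\}$ and $\{\nu_r-r\}$ differ in two elements. So there are exactly two ways to pass from $\lambda$ to $\nu$ by removing a border strip and then adding one. In the first, both strips are single rows of size $b_j$. In the second, both have size $a_j$, and they occupy $i$ and $i-1$ rows. By the Murnaghan--Nakayama rule,
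\[
\langle\partial s_\lambda,s_\nu\rangle=\tau(b_j)-\tau(a_j).
\]
Thus \eqref{eq:vanish} gives $\tau(a_j)=\tau(b_j)$ for all $j\leq\lambda_2$. Now $b_{\lambda_2}=1$, and $b_j\leq\lambda_1-j+1\leq a_{j+1}$ for $j<\lambda_2$. By descending induction, $\tau(a_j)=0$ for all $j$. For $j=1$ this says that $n\cdot\hook(\lambda)<N$.
\end{proof}

\begin{example}
Let $n=4$ and $N=18$, so that $\ell=9$, and let $I=\{0,3,6,9,12,15\}$. All orderings of $I$ lie in one class, which gives the circular LLT polynomial of a directed $6$-cycle. The coefficient of $u_{\beta(I)}$ in $h_a(\uu)h_{6-a}(\uu)$, for $0<a<6$, counts the $a$-subsets of the cycle by their number of arcs. The coefficients in $h_6$, $h_{51}$, $h_{42}$ and $h_{33}$ are
\[
1,\qquad 6t,\qquad 6t+9t^2,\qquad 6t+12t^2+2t^3.
\]
The partition $(3,3)$ has hook length $4<N/n$, and the coefficient in $s_{33}(\uu)$ is $3t^2+2t^3$. The partition $(5,1)$ has hook length $6>N/n$, and the coefficient in $s_{51}(\uu)$ is $6t-1$.

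For $n=2$ and $N=5$, equation \eqref{eq:kostka} reads $h_4=\mathcal S_4$, $h_{31}=t\mathcal S_{31}+t\mathcal S_4$ and $h_{22}=\mathcal S_{22}+t\mathcal S_{31}+t^2\mathcal S_4$. So $s_{22}(\uu)$ is not non-negative, and its place is taken by $\mathcal S_{22}=s_{22}+(t-t^2)s_4$.
\end{example}

\section{Final remarks}
\label{sec:final}
\subsection{$k$-Schur functions}
Let $kn<N$. The Schur functions with $\hook(\lambda)\leq k$ belong to the basis of $\Z[h_1,\ldots,h_k]$ formed by the $k$-Schur functions $s_\lambda^{(k)}$ of \cite{LM}. This suggests the following extension of Theorem \ref{thm:main}, which we have not been able to prove.

\begin{conj}
If $kn<N$, then $s_\lambda^{(k)}(\uu)$ is non-negative for every $\lambda$ with $\lambda_1\leq k$.
\end{conj}

For $n=1$ and $k=N-1$ this follows from \cite{Lam3}. For $k\leq3$ it follows from Theorem \ref{thm:main}, because every $k$-Schur function is then a product of Schur functions of hook length at most $k$. To see this, use the factorisation by $k$-rectangles \cite{LM} and the identity $s^{(3)}_{211}=h_2e_2$.

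\subsection{Yamanouchi tableaux}
Theorem \ref{thm:main} shows that the coefficients of Corollary \ref{cor:qLR} count, by spin, a subset of the cylindric ribbon tableaux of weight $\lambda$. It does not single out a canonical subset, as Lam asked for in the plane. A description of such a subset would contain a quantum Littlewood Richardson rule as the case $n=1$.

\subsection{Connection with conformal blocks}
The ring $R$ is a Hecke algebra analogue of the enriched representation and fusion rings of \cite{BFM,God}. When $\gcd(n,N)=1$, we expect that the action of $R$ on the $r$-subsets of $\Z/N$ recovers, up to normalisation, an enriched fusion ring of $\mathfrak{sl}_r$ at level $N-r$. We have neither proved nor used this comparison.

\end{document}
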